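\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\Hei}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\let\leq=\leqslant
\let\geq=\geqslant

\title{{\bf Minimal Surfaces in $Nil_3$ and in Nilpotent Groups:\\
a lower area bound of sharp order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a minimal surface of the Heisenberg space $Nil_3(\tau)$ which is properly immersed in a ball of radius $R$ and passes through its center has area at least $c\,(R^2+|\tau|R^3)$, where $c>0$ is an absolute constant. Hence every properly immersed minimal surface has at least cubic area growth, and this order is sharp. The surface need not be a graph, stable, embedded or of finite topology. The corresponding estimate holds for minimal hypersurfaces and stationary integral varifolds in every nilpotent Lie group. It also holds in sub-Riemannian Carnot groups, under a condition at characteristic points that is met by all area-stationary $C^2$ hypersurfaces of the Heisenberg groups. In place of a monotonicity formula, which is not available, we use the distance to the surface in a \emph{right}-invariant metric. We give applications to ends, tubes, nilmanifolds and blow-down limits.
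\end{abstract}

\section{Introduction}

This paper is concerned with how small a minimal surface can be in the Heisenberg space $Nil_3(\tau)$. In $\R^3$, the monotonicity formula shows that a minimal surface through the center of a ball of radius $R$ has area at least $\pi R^2$ in the ball. This bound underlies much of the global theory. In $Nil_3(\tau)$, the usual monotonicity formula is effective only at scales below $1/|\tau|$.

At large scales, the growth of minimal surfaces in $Nil_3$ has been studied for graphs. Nelli, Sa Earp and Toubiana \cite{NST} solved the Dirichlet problem on unbounded convex domains and found graphs over wedges with at least quadratic height growth. Manzano and Nelli \cite{MN} proved that the area of an entire minimal graph in a ball of radius $R$ grows at most like $R^3$. Manzano \cite{Ma} recently showed that it grows exactly like $R^3$. For area-minimizing boundaries, a lower bound of this order follows from the isoperimetric inequality by a comparison argument (see \cite{KKLS}). These arguments do not apply to a surface that is merely minimal. For such a surface, the only general lower bound we know of is the linear one, obtained by adding up unit balls along a path.

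\vskip1.5mm

We first prove that the cubic lower bound always holds. If a minimal surface $\Sigma$ is properly immersed in the ball $B(p,R)\subset Nil_3(\tau)$ and contains $p$, then
\begin{equation}\label{intro1}
\Area(\Sigma)\geq c\,(R^2+|\tau|R^3),
\end{equation}
with $c>0$ an absolute constant (Corollary \ref{nil}). Vertical planes show that the order is sharp.

\vskip1.5mm

Secondly, we show that this is a property of all nilpotent groups. Let $G$ be a simply connected nilpotent Lie group with any left-invariant metric, and let $V(R)$ be the volume of a ball of radius $R$. A hypersurface through $p$, properly immersed in $B(p,R)$ with mean curvature at most $1/R$, satisfies
\begin{equation}\label{intro2}
\Area(\Sigma)\geq c(G)\,\frac{V(R)}{R}
\end{equation}
(Theorem \ref{main}). Again the order is sharp. In fact we bound from below a Hausdorff content, which is a stronger statement, and we use only the maximum principle. So the result covers stationary integral varifolds as well.

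When the Ricci curvature is non-negative, \eqref{intro2} follows from the comparison theorem of Heintze and Karcher \cite{HK}. But every left-invariant metric on a non-abelian nilpotent group has directions of negative Ricci curvature \cite{Mi}, and that theorem then loses a factor exponential in $R$.

\vskip1.5mm

Thirdly, we prove the sub-Riemannian counterpart. In a Carnot group of homogeneous dimension $Q$, the perimeter of a minimal hypersurface through the center of a ball of radius $R$ is at least $cR^{Q-1}$, under a condition at the characteristic points (Theorem \ref{carnot}). The condition holds for every area-stationary $C^2$ hypersurface of a Heisenberg group.

The lack of a monotonicity formula is a well-known obstacle in this setting. Danielli, Garofalo and Nhieu \cite{DGN} obtained one for a special class of surfaces, the graphical strips. The inequalities of Montefalcone \cite{Mo} for general hypersurfaces contain further terms, which depend on the non-horizontal part of the normal. Rivi\`ere \cite{Ri} found an almost monotonicity formula for a different problem, that of Legendrian surfaces. To the best of our knowledge, a uniform lower density bound for stationary hypersurfaces was not known, in either the Riemannian or the sub-Riemannian setting.

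As applications, we bound the number of ends by the area growth and obtain an almost monotonicity formula for the volume of tubes. We also bound from below the area of minimal hypersurfaces in nilmanifolds, independently of the lattice, and the dimension of blow-down limits (Section \ref{applications}).

\vskip1.5mm

The idea of the proof is to thicken $\Sigma$ by taking the union of its left translates $a\Sigma$, for $a$ in a small ball. Left translations are isometries, so the area of the boundary of this union does not increase as the union grows, apart from a loss near the boundary of the ambient ball. The loss is controlled by the volume of the union. That volume is controlled in turn by the area of the boundary, because a small left translation moves all points of $B(p,R)$ by a small fraction of $R$. The two estimates can be iterated.

Several tools are classical. Regularization by group translations comes from the theory of viscosity solutions (see Wang \cite{Wa} for Carnot groups). We pass from a pointwise to a weak inequality by semiconcavity and Fatou's lemma, as in \cite{JJ}. Inequality \eqref{right} below is the pseudo-Poincar\'e inequality used by Coulhon and Saloff-Coste \cite{CS}. The class of sets we work with is essentially that of White \cite{Wh}. In Euclidean space it has been studied through normal bundles by Santilli \cite{Sa}.

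\vskip1.5mm

Finally, we list some questions that our method leaves open.
\begin{itemize}
\item What is the best constant in \eqref{intro1} as $R\to\infty$, and which surfaces attain it?
\item Our estimate does not see multiplicity. Is $R\mapsto R\,\Area(\Sigma\cap B(p,R))/V(R)$ non-decreasing up to a constant factor? We prove a statement of this kind only for tubes.
\item Can the pointwise bound on the mean curvature be replaced by an integral bound?
\end{itemize}

\section{Nilpotent groups and the mean curvature}

\subsection{The Setting}

The space $Nil_3(\tau)$ is $\R^3$ with the metric
\[
dx_1^2+dx_2^2+\bigl(\tau(x_2dx_1-x_1dx_2)+dx_3\bigr)^2 .
\]
For $\tau\neq0$ this is a left-invariant metric on the Heisenberg group, and all these spaces are homothetic.

More generally, let $G$ be a simply connected nilpotent Lie group of dimension $n\geq2$ and step $s$, with identity $e$ and a left-invariant Riemannian metric $g$. Let $\g^1=\g$ be its Lie algebra, and $\g^{k+1}=[\g,\g^k]$. Denote by $\mathfrak v_k$ the orthogonal complement of $\g^{k+1}$ in $\g^k$, and set
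\[
Q=\sum_{k=1}^s k\dim\mathfrak v_k\ \geq\ n .
\]
Fix a left-invariant orthonormal frame $X_1,\dots,X_n$ such that $X_1,\dots,X_m$ span $\mathfrak v_1$.

We identify $G$ with $\R^n$ by the exponential map. The Riemannian measure $\vol$ is then the Lebesgue measure. It is invariant under left and right translations, and left-invariant vector fields are divergence free. \emph{Lipschitz} will always mean locally Lipschitz in these coordinates.

We write $|x|$ for the Riemannian distance from $e$ to $x$, so that $\dist(x,y)=|x^{-1}y|$. We set
\[
S_r=\{a\in G,\ |a|<r\},\qquad V(r)=\vol(S_r).
\]
Let $x_k$ be the component of $\log x$ in $\mathfrak v_k$, and let $\|x\|=\max_k|x_k|^{1/k}$, where $|x_k|$ is the norm in $\g$. By the ball-box theorem of Guivarc'h \cite{Gu} (see also \cite{Br}), there is a constant $C$ such that
\begin{equation}\label{ballbox}
|x|\leq C\|x\|\ \text{ for all }x,\qquad \|x\|\leq C|x|\ \text{ if }|x|\geq1 .
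\end{equation}
Hence $V(r)$ is comparable to $r^n$ for $r\leq 1$ and to $r^Q$ for $r\geq1$. In $Nil_3(\tau)$, by scaling, $V(r)$ is comparable to $r^3+|\tau|r^4$, with absolute constants.

The group is a \emph{Carnot group} if $[\mathfrak v_1,\mathfrak v_k]=\mathfrak v_{k+1}$ for all $k$. It then has dilations, which act by $\lambda^k$ on $\mathfrak v_k$. It also has a Carnot--Carath\'eodory distance, defined by curves tangent to $X_1,\dots,X_m$. The distance from $e$ to $x$ in this metric is comparable to $\|x\|$.

We shall treat two cases at the same time.
\begin{itemize}
\item[(R)] $G$ is any group as above and $R>0$ is arbitrary. We set $\rho(x)=|x|$ and $\nabla u=(X_1u,\dots,X_nu)$.
\item[(S)] $G$ is a Carnot group and $R=1$. We let $\rho(x)$ be the Carnot--Carath\'eodory distance from $e$ to $x$, and $\nabla u=(X_1u,\dots,X_mu)$.
\end{itemize}
In both cases $B_r=\{\rho<r\}$ and $B(p,r)=pB_r$. The letters $c$ and $C$ denote positive constants that depend only on $(G,g)$, unless we say otherwise.

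For $r,\gamma>0$ there is a smooth function $0\leq\chi\leq1$, equal to $1$ on $B_r$, with compact support in $B_{r+\gamma}$ and $|\nabla\chi|\leq2/\gamma$. To obtain it, convolve on the left a piecewise linear function of $\rho$ with a mollifier.

\subsection{Sets with Bounded Mean Curvature}

Given a list $Z=(Z_i)$ of left-invariant vector fields, we write $\nabla_Z\phi=(Z_i\phi)$. Where $\nabla_Z\phi\neq0$, we set
\begin{equation}\label{operator}
\M_Z\phi=\sum_iZ_i\Bigl(\frac{Z_i\phi}{|\nabla_Z\phi|}\Bigr)
=\frac1{|\nabla_Z\phi|}\sum_{i,j}\Bigl(\delta_{ij}-\frac{Z_i\phi\,Z_j\phi}{|\nabla_Z\phi|^2}\Bigr)Z_iZ_j\phi .
\end{equation}
This operator commutes with left translations. If $Z$ is a basis of $\g$, then $\M_Z\phi$ is the mean curvature of the level sets of $\phi$ in the metric that makes $Z$ orthonormal. For us, the mean curvature $H$ is the sum of the principal curvatures. We write $\M$ when $Z=(X_1,\dots,X_n)$.

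\begin{definition}
Let $\Omega\subset G$ be open and let $h\geq0$. A relatively closed set $\Sigma\subset\Omega$ has \emph{mean curvature at most $h$} if $\M\phi(x)\leq h$ whenever $x\in\Sigma$, $\phi$ is smooth near $x$, $\nabla\phi(x)\neq0$, and $\phi|_\Sigma$ has a local maximum at $x$.
\end{definition}

Here are the examples we have in mind.
\begin{enumerate}
\item Let $\Sigma$ be a $C^2$ hypersurface with mean curvature vector $\vec H$, and let $\phi$ and $x$ be as in the definition. Then $\nabla\phi(x)$ is normal to $\Sigma$, and at $x$ we have
$0\geq\Delta_\Sigma\phi=|\nabla\phi|\,\M\phi+\langle\vec H,\nabla\phi\rangle$. Therefore
\begin{equation}\label{touch}
\M\phi(x)\leq|H|(x).
\end{equation}
So the image of a hypersurface properly immersed in $\Omega$ with $|H|\leq h$ has mean curvature at most $h$. Hypersurfaces have no boundary, and their area is counted with multiplicity.

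\item The support of an $(n-1)$-varifold in $\Omega$ whose generalized mean curvature is bounded by $h$ has mean curvature at most $h$. This is the maximum principle for varifolds, see \cite[Section 2]{Wh}.

\item Let $G_0=\exp(X_1^\perp)$. It is a level set of the homomorphism $x\mapsto\langle\log x,X_1\rangle$, whose gradient is the unit divergence-free field $X_1$. So $G_0$ is minimal. Flowing $G_0\cap S_R$ along $X_1$ for times in $(-R,R)$, we get
\begin{equation}\label{sharp}
2R\,\Area(G_0\cap S_R)\leq V(2R).
\end{equation}
In $Nil_3(\tau)$, the surface $G_0$ is a vertical plane.
\end{enumerate}

\subsection{Left Translations}

A left translation $x\mapsto ax$ is an isometry, but it moves the point $x$ by the distance $\rho(x^{-1}ax)$, which depends on $x$. Nilpotency enters our proof through the following lemma.

\begin{lemma}\label{group}
There is a constant $C_0\geq1$, independent of $R$, such that the following holds in both cases {\rm(R)} and {\rm(S)}.
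\begin{itemize}
\item[{\rm(A)}] For all $r>0$ and $0<\kappa\leq1$,
\[
\vol(B_{2r})\leq C_0\vol(B_r),\qquad V(2r)\leq C_0V(r),\qquad V(\kappa R)\geq C_0^{-1}\kappa^Q\vol(B_R).
\]
\item[{\rm(B)}] If $\rho(x)\leq R$ and $|a|\leq R$, then $\rho(x^{-1}ax)\leq C_0R\,(|a|/R)^{1/s}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (A) follows from the volume estimates above.

For (B), assume first that $R\geq1$. By \eqref{ballbox}, we have $|x_k|\leq CR^k$ and
\[
|a_k|\leq C\max(|a|,|a|^k)\leq C|a|R^{k-1}.
\]
Now $\log(x^{-1}ax)=e^{-{\rm ad}(\log x)}\log a$, and $[\g^i,\g^j]\subset\g^{i+j}$. So the component of this vector in $\mathfrak v_k$ is a finite linear combination of projections of brackets
\[
[x_{i_1},[\dots,[x_{i_l},a_j]\dots]],\qquad l\geq0,\quad i_1+\dots+i_l+j\leq k.
\]
Each of them has norm at most $C|a|R^{k-1}$. Hence
\[
\rho(x^{-1}ax)\leq C\|x^{-1}ax\|\leq C\max_k\bigl(|a|R^{k-1}\bigr)^{1/k}=CR\,(|a|/R)^{1/s}.
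\]

If $R<1$, we are in case (R). Conjugation by $x^{-1}$ is an automorphism with Lipschitz constant $\|{\rm Ad}_{x^{-1}}\|\leq C$. So $|x^{-1}ax|\leq C|a|\leq CR(|a|/R)^{1/s}$.
\end{proof}

\begin{lemma}\label{translate}
Let $a\in G$ and $r,\ell>0$. Assume that $\rho(x^{-1}ax)\leq\ell$ for all $x\in B_r$. Then, for every Lipschitz function $u$,
\[
\int_{B_r}|u(ax)-u(x)|\,dx\leq3C_0\,\ell\int_{B_{r+3\ell}}|\nabla u| .
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $u$ is smooth. Let $b\in B_\lambda$. Join $e$ to $b$ by a curve $\sigma$ of length less than $\lambda$, horizontal in case (S). We integrate along the curves $x\sigma$ and use the right invariance of the measure. This gives, for every $t>0$,
\begin{equation}\label{right}
\int_{B_t}|u(xb)-u(x)|\,dx\leq\lambda\int_{B_{t+\lambda}}|\nabla u| .
\end{equation}

For $x\in B_r$ we have $B(x,\ell)\subset B(ax,2\ell)$. We average the inequality $|u(ax)-u(x)|\leq|u(y)-u(x)|+|u(y)-u(ax)|$ over $y\in B(x,\ell)$, and obtain
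\[
\vol(B_\ell)\,|u(ax)-u(x)|\leq\int_{B_\ell}|u(xb)-u(x)|\,db+\int_{B_{2\ell}}|u(axb)-u(ax)|\,db .
\]The map $x\mapsto ax$ preserves the measure and sends $B_r$ into $B_{r+\ell}$. We integrate over $x\in B_r$ and apply \eqref{right} to both terms. The result is the stated inequality with the factor $\ell+2\ell\,\vol(B_{2\ell})/\vol(B_\ell)$, which is at most $3C_0\ell$.
\end{proof}

\section{The Right-Invariant Distance Function}\label{distance}

Let $\Sigma$ be a relatively closed subset of $B_R$ that contains $e$. We set
\[
K=\Sigma\cap\{\rho\leq3R/4\},\qquad d(x)=\min_{k\in K}|xk^{-1}| .
\]
The set $K$ is compact, and $\{d<\delta\}$ is the union of the left translates $aK$ with $|a|<\delta$. In particular,
\begin{equation}\label{translates}
d(ak)\leq|a|\qquad\text{for all }a\in G,\ k\in K .
\end{equation}

Let $\tilde g$ be the right-invariant Riemannian metric that agrees with $g$ at $e$. Inversion is an isometry from $g$ to $\tilde g$, so $d$ is the distance to $K$ for $\tilde g$. We use the following standard properties of Riemannian distance functions (see \cite{MM}). The function $d$ is Lipschitz. On $G\setminus K$ it is locally semiconcave, and its differential has $\tilde g$-norm one wherever it exists.

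By Alexandrov's theorem, $d$ has a second order Taylor expansion at almost every point of $G\setminus K$. For any basis $Z$ of $\g$, we define $\M_Zd$ at such a point by applying \eqref{operator} to the Taylor polynomial.

For $0<\delta\leq R/2$, set
\[
\ell(\delta)=C_0R\,(2\delta/R)^{1/s}.
\]
By Lemma \ref{group}(B),
\begin{equation}\label{move}
\rho(x^{-1}ax)\leq\ell(\delta)\qquad\text{for all }x\in B_R,\ a\in S_{2\delta}.
\end{equation}
Fix $\kappa_*\in(0,1/2)$ such that $C_0(2\kappa_*)^{1/s}<1/4$, and let
\[
\delta_*=\kappa_*R,\qquad U=B_{R/2}\cap\{0<d<\delta_*\}.
\]
Let $x\in U$, and write $x=ak$ with $k\in K$ and $|a|=d(x)$. Then $\rho(x^{-1}k)=\rho(x^{-1}a^{-1}x)<R/4$. Therefore:
\begin{equation}\label{interior}
\text{every nearest point $k\in K$ of a point of $U$ lies in the open ball $B_{3R/4}$.}
\end{equation}
In particular, $K$ and $\Sigma$ coincide near $k$.

\begin{definition}
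We say that $K$ is \emph{admissible} if, for every $0<\delta<\delta_*$ and every Lipschitz function $\chi\geq0$ with compact support in $B_{R/2}\setminus K$,
\begin{equation}\tag{$\star$}\label{star}
\frac1\delta\int_{\{d<\delta\}}\chi\,|\nabla d|\leq\int_{\{d<\delta\}}\Bigl(|\nabla\chi|+\frac\chi R\Bigr).
\end{equation}
\end{definition}

By the coarea formula, the left side of \eqref{star} is an average of the weighted areas of the level sets of $d$. The next lemma reduces \eqref{star} to a pointwise estimate.

\begin{lemma}\label{weak}
Let $Z$ be a basis of $\g$, and let $\delta$ and $\chi$ be as in the definition. Then
\[
\frac1\delta\int_{\{d<\delta\}}\chi\,|\nabla_Zd|\leq\int_{\{d<\delta\}}\bigl(|\nabla_Z\chi|+\chi\,(\M_Zd)_+\bigr).
\]
\end{lemma}

\begin{proof}
Let $\varphi=\chi\,(1-d/\delta)_+$. It has compact support in $G\setminus K$. Since the differential of $d$ has $\tilde g$-norm one, there is $b>0$ such that $|\nabla_Zd|\geq2b$ almost everywhere on this support. Choose a smooth convex function $\Phi$ on $\R^n$ with $\Phi(p)=|p|$ for $|p|\geq b$, and denote its derivatives by $\Phi_i$ and $\Phi_{ij}$.

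Let $d_\eta$ be the Euclidean mollification of $d$. The fields $Z_i$ are divergence free, so
\begin{equation}\label{parts}
-\int\sum_iZ_i\varphi\ \Phi_i(\nabla_Zd_\eta)=\int\varphi\,F_\eta,\qquad
F_\eta=\sum_{i,j}\Phi_{ij}(\nabla_Zd_\eta)\,Z_iZ_jd_\eta .
\end{equation}
On the support of $\varphi$, for small $\eta$, the gradients of $d_\eta$ are uniformly bounded. By semiconcavity, their Euclidean Hessians are uniformly bounded from above. The matrix $(\Phi_{ij})$ is bounded and non-negative, so $F_\eta$ is bounded from above, uniformly in $\eta$.

At a point where $d$ has a second order expansion, the first and second derivatives of $d_\eta$ converge to those of the Taylor polynomial. Hence $F_\eta\to\M_Zd$ almost everywhere on the support of $\varphi$. We use dominated convergence on the left side of \eqref{parts} and Fatou's lemma on the right side, and get
\[
-\int\Bigl\langle\nabla_Z\varphi,\frac{\nabla_Zd}{|\nabla_Zd|}\Bigr\rangle\leq\int\varphi\,(\M_Zd)_+ .
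\]
On $\{d<\delta\}$ we have $\nabla_Z\varphi=(1-d/\delta)\nabla_Z\chi-\chi\nabla_Zd/\delta$, and $\nabla_Z\varphi=0$ almost everywhere outside this set. The lemma follows.
\end{proof}

\begin{lemma}\label{admissible}
In case {\rm(R)}, assume that $\Sigma$ has mean curvature at most $1/R$ in $B_R$. Then $K$ is admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{weak}, it suffices to show that $\M d\leq1/R$ almost everywhere in $U$.

Let $x\in U$ be a point where $d$ has a second order Taylor polynomial $q$. Write $x=ak$ with $k\in K$ and $|a|=d(x)$. For $\eta>0$, let $q_\eta$ be $q$ minus $\eta$ times the squared Euclidean distance to $x$. Then $q_\eta\leq d$ near $x$. By \eqref{translates}, for $y\in K$ near $k$,
\begin{equation}\label{contact}
q_\eta(ay)\leq d(ay)\leq|a|=q_\eta(ak).
\end{equation}
By \eqref{interior}, the function $y\mapsto q_\eta(ay)$, restricted to $\Sigma$, has a local maximum at $k$. Its gradient at $k$ is not zero. Since $\M$ commutes with left translations, $\M q_\eta(x)\leq1/R$. We conclude by letting $\eta\to0$.
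\end{proof}

\begin{remark}
It is essential that $d$ is defined by $\tilde g$ while $\M$ is defined by $g$. A level set of $d$ is touched from inside, at each point, by an isometric copy of $\Sigma$. This is why no curvature term of $G$ appears in \eqref{star}.
\end{remark}

\section{Area Estimates}

\subsection{A Capacity Estimate}

We keep the notation of Section \ref{distance}. The next proposition is the heart of the paper.

\begin{prop}\label{capacity}
In either case {\rm(R)} or {\rm(S)}, assume that $K$ is admissible. Let $\psi:G\to[0,1]$ be a Lipschitz function that vanishes in a neighborhood of $K$. Then
\[
\int_{B_{R/2}}|\nabla\psi|+\frac1R\vol\bigl(B_{R/2}\cap\{\psi<1\}\bigr)\geq c\,\frac{\vol(B_R)}{R}.
\]
\end{prop}

\begin{proof}
Set
\[
A=\int_{B_{R/2}}|\nabla\psi|,\qquad w=\vol\bigl(B_{R/2}\cap\{\psi<1\}\bigr).
\]
Let $\delta=\kappa R$, where $\kappa\in(0,\kappa_*)$ will be chosen at the end. We write
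\[
\ell=\ell(\delta),\qquad v(r)=\vol\bigl(B_r\cap\{d<\delta\}\bigr).
\]
For $0<t\leq\delta$, define
\[
u_t=\psi\cdot\min(d,t),\qquad T_t=\{t/2\leq d<t\}\cap\{\psi=1\}.
\]
In the two claims below, $r$ and $\gamma$ are positive numbers with $r+3\ell+\gamma\leq R/2$.

\medskip
\noindent{\bf Claim 1.} \emph{We have}
\[
\int_{B_{r+3\ell}}|\nabla u_t|\leq2t\Bigl[A+\Bigl(\frac1\gamma+\frac1R\Bigr)v(r+3\ell+\gamma)\Bigr].
\]

Let $\chi_0$ be a cut-off function equal to $1$ on $B_{r+3\ell}$, supported in $B_{r+3\ell+\gamma}$, with $|\nabla\chi_0|\leq2/\gamma$. We apply \eqref{star} at the level $t$, with $\chi=\chi_0\psi$. This gives
\[
\int_{B_{r+3\ell}\cap\{d<t\}}\psi\,|\nabla d|\leq t\Bigl[A+\Bigl(\frac2\gamma+\frac1R\Bigr)v(r+3\ell+\gamma)\Bigr].
\]
Since $|\nabla u_t|\leq\psi|\nabla d|\,{\bf 1}_{\{d<t\}}+t|\nabla\psi|$ almost everywhere, the claim follows.

\medskip
\noindent{\bf Claim 2.} \emph{We have}
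\[
\vol(T_t\cap B_r)\leq12C_0^4\,\frac{\ell(t)}t\int_{B_{r+3\ell}}|\nabla u_t| .
\]

Let $x\in T_t$, so that $u_t(x)=d(x)\geq t/2$. Choose $a_0$ with $a_0x\in K$ and $|a_0|=d(x)<t$. For $b\in S_{t/4}$, inequality \eqref{translates} gives
\[
u_t(ba_0x)\leq d(ba_0x)<t/4.
\]
Thus $|u_t(ax)-u_t(x)|\geq t/4$ for all $a$ in the set $S_{t/4}\,a_0$. This set is contained in $S_{2t}$ and has measure $V(t/4)$. We integrate in $x$, and use Fubini's theorem, \eqref{move} and Lemma \ref{translate}:
\begin{align*}
\frac t4\,V(t/4)\,\vol(T_t\cap B_r)
&\leq\int_{S_{2t}}\int_{B_r}|u_t(ax)-u_t(x)|\,dx\,da\\
&\leq3C_0\,\ell(t)\,V(2t)\int_{B_{r+3\ell}}|\nabla u_t| .
\end{align*}
Since $V(2t)\leq C_0^3V(t/4)$, the claim is proved.

\medskip
The set $\{d<\delta\}$ is covered by $\{\psi<1\}$, which contains $K$, and by the sets $T_t$ with $t=2^{-j}\delta$, $j\geq0$. Moreover $\ell(2^{-j}\delta)=2^{-j/s}\ell$. We combine the two claims and sum over $j$. With $C_1=24C_0^4/(1-2^{-1/s})$, we obtain
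\[
v(r)\leq w+C_1\ell\Bigl[A+\Bigl(\frac1\gamma+\frac1R\Bigr)v(r+3\ell+\gamma)\Bigr].
\]
Take $\gamma=4C_1\ell$ and $\Lambda=3+4C_1$. Assume that $\kappa$ is so small that $C_1\ell\leq R/4$. Then
\[
v(r)\leq w+\frac{RA}4+\frac12\,v(r+\Lambda\ell)\qquad\text{whenever }r+\Lambda\ell\leq R/2 .
\]
Starting from $r=R/4$, we can iterate this inequality $N$ times, where
\[
N=\Bigl\lfloor\frac R{4\Lambda\ell}\Bigr\rfloor=\Bigl\lfloor\frac{(2\kappa)^{-1/s}}{4\Lambda C_0}\Bigr\rfloor .
\]
The result is
\begin{equation}\label{upper}
v(R/4)\leq2w+\frac{RA}2+2^{-N}\vol(B_R).
\end{equation}

On the other hand $e\in K$, so $d<\delta$ on $S_\delta$. Also $S_\delta\subset B_{R/4}$, by \eqref{move} with $x=e$. By Lemma \ref{group}(A),
\begin{equation}\label{lower}
v(R/4)\geq V(\kappa R)\geq C_0^{-1}\kappa^Q\vol(B_R).
\end{equation}

As $\kappa\to0$, the number $2^{-N}$ tends to zero faster than any power of $\kappa$. So we can fix $\kappa$, depending only on $C_0$, $s$ and $Q$, such that in addition $2^{-N}\leq\kappa^Q/(2C_0)$. Then \eqref{upper} and \eqref{lower} give
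\[
2w+\frac{RA}{2}\geq\frac{\kappa^Q}{2C_0}\vol(B_R),
\]
which proves the proposition.
\end{proof}

\begin{coro}\label{content}
In either case {\rm(R)} or {\rm(S)}, assume that $K$ is admissible and is covered by balls $B(x_i,r_i)$. Then
\[
\sum_i\frac{\vol(B_{r_i})}{r_i}\geq c\,\frac{\vol(B_R)}R .
\]
\end{coro}

\begin{proof}
Since $K$ is compact, we may assume that the cover is finite. The function $\vol(B_r)/r$ is comparable to an increasing function of $r$, so we may also assume that all $r_i\leq R$.

Let $0\leq\psi_i\leq1$ be smooth, equal to $0$ on $B(x_i,r_i)$ and to $1$ outside $B(x_i,2r_i)$, with $|\nabla\psi_i|\leq2/r_i$. For $\psi=\min_i\psi_i$, the left side in Proposition \ref{capacity} is at most $3\sum_i\vol(B_{2r_i})/r_i$. We conclude by Lemma \ref{group}(A).
\end{proof}

\subsection{Minimal Hypersurfaces in Nilpotent Groups}

We can now prove our main result. Here balls, and the Hausdorff measure $\mathcal H^{n-1}$, refer to the Riemannian metric.

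\begin{theo}\label{main}
Let $G$ be a simply connected nilpotent Lie group of dimension $n\geq2$, with a left-invariant Riemannian metric. There is a constant $c>0$ with the following property. Let $R>0$, and let $\Sigma$ be a relatively closed subset of $B(p,R)$ that contains $p$ and has mean curvature at most $1/R$. Then every cover of $\Sigma$ by balls $B(x_i,r_i)$ satisfies
\begin{equation}\label{maincontent}
\sum_i\frac{V(r_i)}{r_i}\geq c\,\frac{V(R)}R ,
\end{equation}
and
\begin{equation}\label{mainarea}
\mathcal H^{n-1}(\Sigma)\geq c\,\frac{V(R)}R .
\end{equation}
In particular, $c\,V(R)/R$ is a lower bound for:
\begin{itemize}
\item[{\rm(A)}] the area of any $C^2$ hypersurface through $p$, properly immersed in $B(p,R)$, with $|H|\leq1/R$;
\item[{\rm(B)}] the mass of any stationary integral $(n-1)$-varifold in $B(p,R)$ whose support contains $p$.
\end{itemize}
\end{theo}

\begin{proof}
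After a left translation, $p=e$. Inequality \eqref{maincontent} follows from Lemma \ref{admissible} and Corollary \ref{content}. Since $V(r)/r\leq Cr^{n-1}$ for $r\leq1$, we obtain \eqref{mainarea} by using covers with small radii.

For (A) and (B), we apply \eqref{mainarea} to the image of the hypersurface and to the support of the varifold. The $\mathcal H^{n-1}$-measure of these sets is at most the area and the mass, respectively.
\end{proof}

By \eqref{sharp}, the order $V(R)/R$ cannot be improved, for any $G$ and any $R$.

\begin{coro}\label{nil}
There is an absolute constant $c>0$ such that, for every $\tau$, every properly immersed minimal surface $\Sigma\subset Nil_3(\tau)$, every $p\in\Sigma$ and every $R>0$,
\[
\Area(\Sigma\cap B(p,R))\geq c\,(R^2+|\tau|R^3).
\]
It is enough that $\Sigma$ be properly immersed in $B(p,R)$, with $|H|\leq1/R$.
\end{coro}

\begin{proof}
We apply Theorem \ref{main} to $Nil_3(1)$ and to $\R^3$. Its statement is invariant under homotheties of the metric, so the constant does not depend on $\tau$.
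\end{proof}

\begin{remark}
It matters that the balls are extrinsic. A vertical plane of $Nil_3$ is flat, so its intrinsic area growth is only quadratic.
\end{remark}

\subsection{Minimal Hypersurfaces in Carnot Groups}

In this section $G$ is a Carnot group, and balls refer to the Carnot--Carath\'eodory distance. Let $\Sigma$ be a $C^2$ hypersurface, with unit normal $N$ and area element $d\sigma$ for the metric $g$. Let $N_h$ be the projection of $N$ on the span of $X_1,\dots,X_m$. The \emph{perimeter} of $\Sigma$ is
\[
P(\Sigma)=\int_\Sigma|N_h|\,d\sigma .
\]
A point is \emph{characteristic} if $N_h=0$ there. At the other points, the \emph{horizontal mean curvature} is $H_0=\M_Z\phi$, where $Z=(X_1,\dots,X_m)$ and $\phi$ is a local defining function of $\Sigma$. We denote by $\Hei^k$ the Heisenberg group of dimension $2k+1$.

We need two known facts about a $C^2$ surface $\{\phi=0\}$ in $\Hei^1$ with bounded $H_0$.
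\begin{itemize}
\item At a characteristic point, either the matrix $(X_jX_i\phi)_{i,j\leq2}$ is invertible and the point is isolated, or this matrix is not invertible and the characteristic set near the point is a $C^1$ curve. The latter is called a \emph{singular curve} \cite[Theorem 3.3]{CHMY}.
\item If the surface is stationary for $P$, then $H_0=0$ and the \emph{orthogonality condition} holds: at each point of a singular curve, the limit of the horizontal tangent lines is orthogonal to the curve \cite[Section 4]{RR}.
\end{itemize}

\begin{theo}\label{carnot}
Let $G$ be a Carnot group of dimension $n\geq2$. There is a constant $c>0$ with the following property. Let $\Sigma$ be a $C^2$ hypersurface through $p$, properly immersed in $B(p,R)$, with $|H_0|\leq1/R$ at the non-characteristic points. Assume that one of the following holds.
\begin{itemize}
\item[{\rm(A)}] The function $1/|N_h|$ is locally integrable on $\Sigma$.
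\item[{\rm(B)}] $G=\Hei^1$, and $\Sigma$ satisfies the orthogonality condition.
\end{itemize}
Then
\[
P(\Sigma)\geq c\,R^{Q-1},
\]
and $\sum_ir_i^{Q-1}\geq cR^{Q-1}$ for every cover of $\Sigma$ by balls $B(x_i,r_i)$.

Condition {\rm(A)} always holds in $\Hei^k$, $k\geq2$. So the conclusion holds for every area-stationary $C^2$ hypersurface of every Heisenberg group.
\end{theo}

\begin{proof}
After a left translation and a dilation, we may assume that $p=e$ and $R=1$. We are then in case (S). Define $K$, $d$ and $U$ as in Section \ref{distance}, using the image of $\Sigma$. Let $\Sigma_0$ be the part of $\Sigma$ that is mapped into $K$. It is compact. In the three claims below, constants may depend on $\Sigma$, but not on $\eps$.

For $0<\eps\leq1$, let
\[
Z^\eps=(X_1,\dots,X_m,\eps X_{m+1},\dots,\eps X_n).
\]
Let $H_\eps$ be the mean curvature of $\Sigma$ in the left-invariant metric that makes $Z^\eps$ orthonormal.

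\medskip
\noindent{\bf Claim 1.} \emph{As $\eps\to0$, $\ \int_{\Sigma_0}(|H_\eps|-1)_+\,d\sigma\to0$.}

The question is local, so we write $\Sigma=\{\phi=0\}$. By \eqref{operator}, $|H_\eps|\leq C/|N_h|$, and $H_\eps\to H_0$ at non-characteristic points. Under (A), the claim follows by dominated convergence.

Assume (B), and work near a characteristic point $x_0$. Here $X_3$ is central and $X_3\phi(x_0)\neq0$. Let $\xi=(X_1\phi,X_2\phi)$, viewed as a $C^1$ map on $\Sigma$. The tangent plane at $x_0$ is horizontal, so the differential of $\xi$ at $x_0$ is the matrix $(X_jX_i\phi)$. Its antisymmetric part is not zero. If it has rank two, then $1/|\xi|$ is integrable near $x_0$, and we argue as before.

Otherwise $x_0$ lies on a singular curve. At each point of this curve the differential has rank one, say $d\xi(y)=\langle\beta,y\rangle\alpha$, and the curve is orthogonal to $\beta$. If we approach the point in the direction $\beta$, then $\xi/|\xi|\to\pm\alpha/|\alpha|$, so the horizontal tangent line tends to $\alpha^\perp$. The orthogonality condition therefore says that $\langle\alpha,\beta\rangle=0$. In other words, the continuous function
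\[
L=X_1X_1\phi+X_2X_2\phi
\]
vanishes on the characteristic set near $x_0$.

Let $W=(|\xi|^2+\eps^2(X_3\phi)^2)^{1/2}$. By \eqref{operator},
\[
\sum_{i,j\leq2}\xi_i\xi_jX_iX_j\phi=|\xi|^2(L-|\xi|H_0).
\]
Substituting this in the formula \eqref{operator} for $H_\eps$, we find
\[
H_\eps=\frac{|\xi|^3}{W^3}\,H_0+\frac{\eps^2(X_3\phi)^2}{W^3}\,L+O\Bigl(\frac\eps W\Bigr).
\]
The first term is at most $1$ in absolute value. One component $t$ of $\xi$ is a $C^1$ coordinate on $\Sigma$ near $x_0$, and $W^2\geq c(t^2+\eps^2)$. Hence, over a small compact neighborhood of $x_0$,
\[
\int\frac{\eps^2}{W^3}\,d\sigma\leq C,\qquad\int\frac\eps W\,d\sigma\to0 .
\]
For each $\eta>0$, the function $\eps^2/W^3$ tends to zero uniformly on $\{|\xi|\geq\eta\}$. So the upper limit of the integral of $(|H_\eps|-1)_+$ over this neighborhood is at most $C\sup_{\{|\xi|<\eta\}}|L|$. This tends to zero with $\eta$, and Claim 1 is proved.

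\medskip
Let $\widehat\Sigma_0$ be the set of pairs $(y,\nu)$, where $y\in\Sigma_0$ and $\nu$ is a unit normal to $\Sigma$ at $y$ for the metric $\tilde g$. Let $E(y,\nu,t)$ be the point at time $t$ on the $\tilde g$-geodesic that leaves $y$ with velocity $\nu$. The map $E$ is $C^1$. By \eqref{interior}, every $x\in U$ can be written as $x=E(y,\nu,d(x))$, where $y$ is mapped to a nearest point of $x$ in $K$.

\medskip
\noindent{\bf Claim 2.} \emph{$K$ is admissible.}

For almost every such $x$, we apply \eqref{contact} on the sheet of $\Sigma$ through $y$, and then \eqref{touch} in the metric defined by $Z^\eps$. This gives $\M_{Z^\eps}d(x)\leq|H_\eps|(y)$. The Jacobian of $E$ is bounded on $\widehat\Sigma_0\times[0,\delta_*]$, so the area formula and Claim 1 yield
\[
\int_U(\M_{Z^\eps}d-1)_+\leq C\int_{\Sigma_0}(|H_\eps|-1)_+\,d\sigma\longrightarrow0 .
\]
We let $\eps\to0$ in Lemma \ref{weak} with $Z=Z^\eps$, and obtain \eqref{star}.

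\medskip
\noindent{\bf Claim 3.} \emph{We have}
\[
\limsup_{\eta\to0}\frac1\eta\int_{B_{1/2}\cap\{\eta<d<2\eta\}}|\nabla d|\leq2P(\Sigma_0).
\]

If $d$ is differentiable at $x=E(y,\nu,d(x))$, its differential there is $\tilde g(\partial_tE,\cdot)$. As $t\to0$, we have $\partial_tE\to\nu$ uniformly, and the Jacobian of $E$ for $\tilde g$ tends to $1$ uniformly. Let $d\tilde\sigma$ be the area element for $\tilde g$. By the area formula, the upper limit is at most
\[
\int_{\widehat\Sigma_0}\Bigl(\sum_{i\leq m}\tilde g(\nu,X_i)^2\Bigr)^{1/2}d\tilde\sigma .
\]
The metrics $g$ and $\tilde g$ have the same volume form, so $|\tilde g(\nu,X_i)|\,d\tilde\sigma=|g(N,X_i)|\,d\sigma$. The last integral is therefore $2P(\Sigma_0)$.

\medskip
By Claim 2, the estimate for covers follows from Corollary \ref{content}. For the perimeter, we apply Proposition \ref{capacity} with $\psi=\min\{(d-\eta)_+/\eta,\,1\}$. As $\eta\to0$, the volume of $\{\psi<1\}$ tends to $\vol(K)=0$. By Claim 3 we get $2P(\Sigma_0)\geq c$, where $c$ depends only on $G$.

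It remains to check the well-known fact that (A) holds in $\Hei^k$, $k\geq2$. At a characteristic point, the differential of the map $(X_1\phi,\dots,X_{2k}\phi)$ on $\Sigma$ is the matrix $(X_jX_i\phi)$. Its antisymmetric part is non-degenerate, so its rank is at least $k\geq2$. Two of the functions $X_i\phi$ are then part of a $C^1$ coordinate system on $\Sigma$, and $1/|N_h|$ is locally integrable.
\end{proof}

\subsection{Applications}\label{applications}

We return to the Riemannian metric, and draw four consequences of Theorem \ref{main}.

\begin{coro}\label{ends}
Let $\Sigma$ be a properly immersed minimal hypersurface of $G$ with at least $k$ ends, and let $p\in G$. Then
\[
\liminf_{R\to\infty}\frac{\Area(\Sigma\cap B(p,R))}{R^{Q-1}}\geq c\,k .
\]
In particular, a properly immersed minimal surface of $Nil_3$ with cubic area growth has finitely many ends.
\end{coro}

\begin{proof}
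Choose $R_0$ such that the part of $\Sigma$ outside $\overline{B(p,R_0)}$ has at least $k$ unbounded components. For large $R$, each of them contains a point $q$ at distance $R/2$ from $p$, and is properly immersed in $B(q,R/4)$. We apply Theorem \ref{main} to each of these components and add the areas.
\end{proof}

The next result says that the volume of a tube, divided by its radius, is almost non-increasing at all scales. For $A\subset G$, we write $A_r=\{x,\ \dist(x,A)<r\}$.

\begin{coro}\label{tubes}
Let $\Sigma$ be a properly immersed minimal hypersurface of $G$, let $A\subset G$ be a bounded measurable set, and let $0<r\leq R$. Then
\[
\frac{\vol(\Sigma_R\cap A)}R\leq C\,\frac{\vol(\Sigma_r\cap A_{2R})}r,\qquad
\frac{\vol(\Sigma_R\cap A)}R\leq C\Area(\Sigma\cap A_{2R}).
\]
\end{coro}

\begin{proof}
Let $p_1,\dots,p_J$ be a maximal $R$-separated subset of $\Sigma\cap A_R$. The balls $B(p_j,2R)$ cover $\Sigma_R\cap A$, so $\vol(\Sigma_R\cap A)\leq CJ\,V(R)$. The balls $B(p_j,R/2)$ are disjoint and contained in $A_{2R}$. So the second inequality follows from \eqref{mainarea}. For the first one, it suffices to show that
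\[
\vol(\Sigma_r\cap B(p_j,R/2))\geq c\,r\,V(R)/R .
\]
This is clear if $r\geq R/4$. If $r<R/4$, take a maximal $r$-separated subset of $\Sigma\cap B(p_j,R/4)$. By \eqref{maincontent}, it has at least $c\,rV(R)/(RV(r))$ points. The balls of radius $r/2$ around these points are disjoint, and lie in $\Sigma_r\cap B(p_j,R/2)$.
\end{proof}

The estimate passes to quotients with a uniform constant, however collapsed they are. This applies, for example, to all three-manifolds modeled on $Nil_3$.

\begin{coro}\label{quotients}
Let $M=\Gamma\backslash G$, where $\Gamma$ is a group of isometries acting freely and properly discontinuously. Let $\Sigma$ be a properly immersed minimal hypersurface of $M$, and let $p\in\Sigma$. Then, for all $R>0$,
\[
\Area(\Sigma\cap B_M(p,R))\geq c\,\frac{\vol(B_M(p,R))}R ,
\]
where $c$ does not depend on $\Gamma$. In particular, if $M$ is compact, then $\Area(\Sigma)\geq c\vol(M)/\diam(M)$.
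\end{coro}

\begin{proof}
Let $\tilde p$ be a lift of $p$, and let $J$ be the number of elements $\gamma\in\Gamma$ with $\dist(\gamma\tilde p,\tilde p)<2R$. Each point of $B_M(p,R)$ has at most $J$ lifts in $B(\tilde p,R)$, and at least $J$ lifts in $B(\tilde p,3R)$. Theorem \ref{main}, applied to the lift of $\Sigma$, gives
\[
J\Area(\Sigma\cap B_M(p,R))\geq c\,V(R)/R.
\]
On the other hand, $J\vol(B_M(p,R))\leq V(3R)\leq CV(R)$. The first assertion follows. For the second, take $R=2\diam(M)$.
\end{proof}

Finally, minimal hypersurfaces cannot lose dimension when seen from far away. No upper bound on the area is assumed here.

\begin{coro}\label{blowdown}
Let $G$ be a Carnot group, and let $\Sigma_j$ be properly immersed hypersurfaces that are minimal for $g$. Let $R_j\to\infty$. Assume that the images of $\Sigma_j$ under the dilations of ratio $1/R_j$ converge, locally in the Hausdorff sense, to a closed set $\Sigma_\infty$. Then, for the Carnot--Carath\'eodory distance,
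\[
\mathcal H^{Q-1}\bigl(\Sigma_\infty\cap\overline{B(p,R)}\bigr)\geq c\,R^{Q-1}\qquad\text{for all }p\in\Sigma_\infty,\ R>0 .
\]
\end{coro}

\begin{proof}
Cover the compact set $\Sigma_\infty\cap\overline{B(p,R)}$ by finitely many open Carnot--Carath\'eodory balls, of radii $r_i$. Choose points $p_j$ on the dilated hypersurfaces with $p_j\to p$. For large $j$, the same balls cover the part of the $j$-th dilated hypersurface that lies in $B(p_j,R/2)$.

We now undo the dilation. By \eqref{ballbox}, the part of $\Sigma_j$ in a Riemannian ball of radius $cR_jR$, centered on $\Sigma_j$, is covered by Riemannian balls of radii $R_jr_i$. For large $j$ all these radii exceed $1$. So \eqref{maincontent} gives $\sum_i(R_jr_i)^{Q-1}\geq c(R_jR)^{Q-1}$, that is, $\sum_ir_i^{Q-1}\geq cR^{Q-1}$.
\end{proof}

\end{document}
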